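\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title[Quasinormal frequencies of Schwarzschild--AdS]{Quasinormal frequencies of Schwarzschild--anti-de Sitter black holes at large angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the quasinormal frequencies of the Klein--Gordon equation on Schwarzschild--anti-de Sitter black holes of any mass, in every space dimension $n\ge3$. At large angular momentum $\ell$, the frequencies of size $O(\ell)$ lie along two explicit curves. Away from the real axis they obey the Bohr--Sommerfeld rule predicted by Festuccia and Liu. Near the real axis we find the exact exponential rate of their imaginary parts. It follows that the number of frequencies of modulus at most $R$ is asymptotic to $cR^n$, with $c$ explicit. The main tool is a monotonicity argument along complex paths which encircle the horizon.
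\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $n\ge3$ and $M>0$. The exterior of a Schwarzschild--anti-de Sitter (AdS) black hole is the region $f>0$ with the metric
\[
g=-f\,dt^2+f^{-1}dr^2+r^2g_{\mathbb S^{n-1}},\qquad f(r)=r^2+1-Mr^{2-n}.
\]
We study the Klein--Gordon equation $(\Box_g+\frac{n^2}4-\alpha^2)\Phi=0$, where $\alpha\ge0$. Take $\Phi=e^{-i\omega t}r^{-(n-1)/2}u\mathbf Y$, with $\mathbf Y$ a spherical harmonic of degree $\ell$. In the variable $y=1/r$, the equation becomes
\begin{equation}\label{ode}
(p\partial_y)^2u=\big(p(\nu^2+\beta)-\omega^2\big)u,\qquad 0<y<y_h,
\end{equation}
where
\[
p(y)=1+y^2-My^n,\qquad \nu=\ell+\frac{n-2}2,\qquad \beta(y)=\frac{\alpha^2-\frac14}{y^2}-\frac14+\frac{(n-1)^2}4My^{n-2}.
\]
Here the horizon $y_h$ is the positive zero of $p$, and $\kappa=-p'(y_h)/2$ is its surface gravity.

We call $\omega\in\C$ a \emph{quasinormal frequency} of angular momentum $\ell$ if \eqref{ode} has a solution $u\not\equiv0$ such that $y^{-1/2-\alpha}u$ is holomorphic near $0$ and $(y_h-y)^{i\omega/2\kappa}u$ is holomorphic near $y_h$. That is, $\Phi$ obeys the Dirichlet condition at infinity and is smooth across the future horizon. These frequencies are the zeros of an entire function $F_\ell$, given in \eqref{defn F}, and we count them according to their order. They are symmetric under $\omega\mapsto-\overline\omega$.

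The maximum of $p$ on $[0,y_h]$ is attained at the photon sphere $y_c=(2/nM)^{1/(n-2)}$. Put $z_c=\sqrt{p(y_c)}>1$. The polynomial $p$ is real on the curve
\begin{equation}\label{defn H}
H=\Big\{se^{i\vartheta}\,:\,|\vartheta|<\frac\pi n,\ Ms^{n-2}=\frac{\sin2\vartheta}{\sin n\vartheta}\Big\},
\end{equation}
which crosses the real axis at $y_c$. Let $H_\pm$ be the part of $H$ where $\pm\vartheta\ge0$, and let $G_\pm=[0,y_c]\cup H_\pm$. Both $\Re y$ and $p$ increase along $G_\pm$. Denote by $P(\xi)$ the value of $p$ at the point of $G_+$ with real part $\xi$, and define
\begin{equation}\label{defn Z}
Z_0(z)=\int_0^\infty\frac{\sqrt{P(\xi)-z^2}}{P(\xi)}\,d\xi,\qquad Z(z)=Z_0(z)-\frac{\pi z}{2\kappa}.
\end{equation}
The square root is the principal one. We use $Z$ on the quadrant $\cQ=\{\Re z>0>\Im z\}$, and extend it continuously to $\overline\cQ$. Finally, put
\[
\cC=[1,z_c]\cup\{z\in\cQ\,:\,\Re Z(z)=0\},\qquad \cC^*=\{-\overline z\,:\,z\in\cC\}.
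\]
We show in Appendix \ref{s:Z} that $\cC$ is a curve from $1$ to infinity, with a parametrization $\zeta\colon[0,\infty)\to\cC$ determined by $\Im Z(\zeta(\tau))=\pi\tau$.

Our first result says where the frequencies are.

\begin{theorem}\label{curve thm}
Let $n\ge3$, $M>0$, and $\alpha\ge0$.
\begin{enumerate}
\item If $K\subseteq\C\setminus(\cC\cup\cC^*)$ is compact, then $F_\ell$ has no zeros in $\nu K$ for $\ell$ large.
\item For every continuous, compactly supported $\chi\colon\C\to\C$,
\[
\lim_{\ell\to\infty}\frac1\nu\sum_{F_\ell(\omega)=0}\chi\Big(\frac\omega\nu\Big)=\int_0^\infty\Big(\chi\big(\zeta(\tau)\big)+\chi\big(-\overline{\zeta(\tau)}\big)\Big)d\tau.
\]
\item Let $K\subseteq\cQ$ be compact, let $\ep>0$ be small enough, and put
\[
\omega_{\ell,j}=\nu\,\zeta\Big(\frac1\nu\Big(j+\frac{1+\alpha}2\Big)\Big),\qquad j=0,1,\dots.
\]
For $\ell$ large, each zero of $F_\ell$ in $\nu K$ is within $\ep$ of some $\omega_{\ell,j}$. Each $\omega_{\ell,j}\in\nu K$ is within $\ep$ of exactly one zero of $F_\ell$, and that zero is simple.
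\end{enumerate}
\end{theorem}

The segment $[1,z_c]$ comes from null geodesics which are stably trapped between infinity and the photon sphere. Our second result gives the decay rate of the corresponding modes.

\begin{theorem}\label{width thm}
Let $z_0\in(1,z_c)$, and let $y_-<y_+$ be the solutions of $p(y)=z_0^2$ in $(0,y_h)$. Suppose that $F_\ell(\omega)=0$ and $\omega/\nu\to z_0$ along a sequence $\ell\to\infty$. Then $\Im\omega<0$ for $\ell$ large, and
\begin{equation}\label{width}
\frac1\nu\log|\Im\omega|\to-2\int_{y_-}^{y_+}\frac{\sqrt{p(y)-z_0^2}}{p(y)}\,dy.
\end{equation}
\end{theorem}

Quasinormal frequencies of AdS black holes have been studied intensively since Horowitz and Hubeny \cite{hohu} related them to thermal relaxation in the dual field theory. The Bohr--Sommerfeld rule in Theorem \ref{curve thm} and the tunneling rate in Theorem \ref{width thm} were derived by Festuccia and Liu \cite{feli09}, using formal WKB arguments. There are also formal computations of the high overtones at fixed $\ell$; see \cite{nasc,hazh}.

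On the rigorous side, Warnick \cite{wa} and Gannot \cite{ga18} defined the frequencies for general classes of AdS black holes and proved that they are discrete. Holzegel and Smulevici \cite{hosm13,hosm14} showed that waves decay logarithmically in time, and no faster. The work closest to ours is that of Gannot \cite{ga14}, who constructed frequencies with $\omega/\nu$ near $(1,z_c)$ and $0<-\Im\omega\le e^{-\ell/C}$; see \cite{ga17} for rotating black holes. Theorem \ref{width thm} identifies the exponent, as Helffer and Sj\"ostrand \cite{hesj} did for shape resonances of Schr\"odinger operators. To our knowledge, no rigorous description was available for the frequencies with $|\Im\omega|$ comparable to $\ell$. The main point of Theorem \ref{curve thm} is that it covers all of them, and shows that there are no further branches at this scale.

This makes it possible to count. Let $N(R)$ be the number of quasinormal frequencies with $|\omega|\le R$, summed over $\ell$, where each zero of $F_\ell$ is weighted by the dimension of the space of spherical harmonics of degree $\ell$.

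\begin{theorem}\label{weyl thm}
Let $n\ge3$, $M>0$, and $\alpha\ge0$. Then, as $R\to\infty$,
\[
N(R)=cR^n+o(R^n),\qquad c=\frac4{n\,(n-2)!}\int_0^\infty\frac{d\tau}{|\zeta(\tau)|^n}\in(0,\infty).
\]
\end{theorem}

Jaramillo, Macedo, Meneses-Rojas, Raffaelli and Al Sheikh \cite{jmmra} conjectured a power law $N(R)\sim cR^n$ for black holes in $n+1$ dimensions. Theorem \ref{weyl thm} proves it for the Schwarzschild--AdS family in all dimensions. We are not aware of any earlier upper bound on $N(R)$ for these spacetimes.

The published counting results concern $n=3$ and nonnegative cosmological constant. For Schwarzschild--de Sitter black holes, S\'a Barreto and Zworski \cite{sazw} described the frequencies in strips, J\'ez\'equel \cite{je} proved $N(R)=O(R^3)$, and Hitrik and Zworski \cite{hizw} obtained asymptotics in narrow sectors around the real axis. Stucker \cite{stu} extended these asymptotics to the Schwarzschild case. In those spacetimes all trapping is unstable, whereas here the long-lived modes of Theorem \ref{width thm} make up a positive proportion of $N(R)$.

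We do not estimate the remainder in Theorem \ref{weyl thm}, and we do not treat charge, rotation, or other boundary conditions.

\subsection{Ideas from the proofs}
Our split into low and high angular momenta is like the one that Datchev, Galkowski and Shapiro \cite{dgs} used for resolvent bounds with radial potentials. After separating variables, they treat low angular momenta by an energy estimate with an exponential loss. At high angular momenta the effective potential has a sign, so the solution which is regular at the origin is monotone. Together with Bessel function asymptotics, this controls the Wronskian.

For us, the energy estimate gives the following crude bound. It shows that the angular momenta $\ell\le\ep R$ contribute only $O(\ep^{n-1}R^n)$ to $N(R)$.

\begin{proposition}\label{p:low}
Let $D_\ell(\omega)=F_\ell(\omega)F_\ell(-\omega)$. There are $C,T_0>0$ such that for all $\ell$ and all $T\ge\max(T_0,\nu)$,
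\[
\sup_{|\omega|\le T}|D_\ell(\omega)|\le e^{CT},\qquad |D_\ell(T)|\ge e^{-CT},
\]
and $F_\ell$ has at most $CT$ zeros with $|\omega|\le T$.
\end{proposition}

Monotonicity cannot be used directly when $\Im\omega<0$, since the solution which is smooth across the horizon is then the exponentially growing one. We get around this by writing $D_\ell$ as the Wronskian of the solution regular at $y=0$ with its own continuation around the horizon. The product $D_\ell$ appears in \cite{feli06,dikz}, and the use of monodromy to find quasinormal frequencies goes back to Motl and Neitzke \cite{mone}.

The loop may now be chosen freely. On $G_\pm$ the function $p$ is real and positive, so we have a sign like that used in \cite{dgs}, and the loop formed by $G_-$ and $G_+$ handles high angular momenta. When $\omega/\nu\in\cQ$, the return half of this loop must be replaced, and the main step is to find a replacement that works for all $n$, $M$, and $\omega/\nu$ (Lemma \ref{l:paths}). Our paths are progressive in the sense of Olver \cite[Chapter 6]{olver}. They avoid all turning points, so no Airy functions are needed.

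Near the points $1$ and $z_c$ we need no asymptotics, because subharmonicity determines the density of zeros from the behavior off the axes. Subharmonic limits are used in this way for potential scattering in \cite{ding}. The final sum over $\ell$ is as in the work of Zworski \cite{zw} and Stefanov \cite{st} on radial scatterers.

Section \ref{s:red} defines $F_\ell$ and relates it to monodromy. Section \ref{s:low} contains the proof of Proposition \ref{p:low}. Section \ref{s:mon} develops the monotonicity argument and excludes zeros near the axes, away from $\pm[1,z_c]$. Section \ref{s:quad} treats the open quadrant and proves Theorems \ref{curve thm} and \ref{weyl thm}. Section \ref{s:width} proves Theorem \ref{width thm}. The elementary properties of $H$ and $Z$ are collected in Appendix \ref{s:Z}.

\section{Reduction to a family of entire functions}\label{s:red}

Put
\[
x(y)=\int_0^y\frac{dy'}{p(y')},\qquad \dot u=\partial_xu=p\,\partial_yu,\qquad [u,v]=u\dot v-\dot uv.
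\]
The singular points of \eqref{ode} in $\C$ are $0$ and the zeros of $p$. The Wronskian $[u,v]$ of two solutions is constant, and is unchanged by analytic continuation in $y$.

The Frobenius method \cite[Chapter 5]{olver} produces solutions
\[
u_0=y^{1/2+\alpha}\varphi_0(y),\qquad u_\pm=e^{\pm i\omega x}\varphi_\pm(y),
\]
where $\varphi_0$ is holomorphic near $0$, $\varphi_\pm$ are holomorphic near $y_h$, and $\varphi_0(0)=\varphi_\pm(y_h)=1$. The solution $u_0$ is entire in $\omega^2$. The solution $u_+$ is meromorphic in $\omega$, with at most simple poles in $-i\kappa\NN$, where $\NN=\{1,2,\dots\}$, and $u_-(\omega)=u_+(-\omega)$. Letting $y\to y_h$ gives $[u_-,u_+]=2i\omega$. Define
\begin{equation}\label{defn F}
W(\omega)=[u_+,u_0],\qquad F_\ell(\omega)=\frac{W(\omega)}{\Gamma(1-i\omega/\kappa)}.
\end{equation}
Then $F_\ell$ is entire, $F_\ell(-\overline\omega)=\overline{F_\ell(\omega)}$, and
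\begin{equation}\label{D and W}
D_\ell(\omega)=W(\omega)W(-\omega)\,\frac{\sinh(\pi\omega/\kappa)}{\pi\omega/\kappa}.
\end{equation}

Outside $-i\kappa\NN$, the zeros of $F_\ell$ are clearly the quasinormal frequencies. The same is true at $\omega\in-i\kappa\NN$. Indeed, if no solution has a logarithm at $y_h$, then every solution obeys the horizon condition; also $u_+$ has no pole, so $F_\ell(\omega)=0$. Otherwise only the multiples of $u_-$ obey the horizon condition, and the residue of $u_+$ is a nonzero multiple of $u_-$.

Let $\cM$ be the operator which continues a solution on $(0,y_h)$ once counterclockwise around $y_h$.

\begin{lemma}\label{l:monodromy}
If $\omega\notin i\kappa\mathbb Z$, then every solution $u$ of \eqref{ode} satisfies
\begin{equation}\label{monodromy id}
[u,\cM u]=\frac{i\sinh(\pi\omega/\kappa)}\omega\,[u_+,u]\,[u_-,u].
\end{equation}
For all $\omega\in\C$,
\begin{equation}\label{D loop}
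D_\ell(\omega)=\frac\kappa{i\pi}\,[u_0,\cM u_0].
\end{equation}
\end{lemma}

\begin{proof}
The continuation changes $x$ to $x-i\pi/\kappa$, so $\cM u_\pm=e^{\pm\pi\omega/\kappa}u_\pm$. Inserting
\[
2i\omega\,u=[u_-,u]\,u_+-[u_+,u]\,u_-
\]
into $[u,\cM u]$ gives \eqref{monodromy id}. Then \eqref{D loop} follows from \eqref{D and W} and continuity.
\end{proof}

\section{Energy estimates for fixed angular momentum}\label{s:low}

Let $T\ge\max(T_0,\nu,|\omega|)$, with $T_0$ large. In the variable $Ty$, the equation for $\varphi_0$ has a regular singular point at $0$, with fixed exponents and uniformly bounded coefficients. Hence there is $\delta>0$, independent of $T$, $\ell$, and $\omega$, such that
\begin{equation}\label{near zero}
|\varphi_0(y)-1|+|y\varphi_0'(y)|\le\tfrac12,\qquad |y|\le\delta/T.
\end{equation}
For a solution $u$ of \eqref{ode}, put $E=|\dot u|^2+T^2|u|^2$. Along any bounded path on which $|y|\ge\delta/T$ and $|p|$ is bounded below, the coefficient on the right side of \eqref{ode} is $O(T^2)$. Therefore
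\begin{equation}\label{energy}
|dE|\le CTE\,|dy|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:low}]
Take $u=u_0$. By \eqref{near zero}, $T^{-C}\le E(\delta/T)\le T^C$. Integrate \eqref{energy} along the real axis to a fixed point near $y_h$, and then around $y_h$. Together with \eqref{D loop}, this gives the upper bound.

Now let $\omega=T$. Then $u_0$ is real, and for $\delta/T\le y<y_h$,
\[
|\partial_yE|=2\,|(\nu^2+\beta)u_0\dot u_0|\le CTE.
\]
Letting $y\to y_h$ in \eqref{defn F}, we find $|W(T)|^2=\lim_{y\to y_h}E\ge e^{-CT}$. Since $W(-T)=\overline{W(T)}$, the lower bound follows from \eqref{D and W}.

Finally, apply Jensen's formula to $D_\ell$ on the disc $|\omega-T|\le4T$. It shows that there are at most $CT$ zeros with $|\omega-T|\le2T$.
\end{proof}

\section{Monotonicity along complex paths}\label{s:mon}

From now on, $\ell\to\infty$ along a sequence, $\omega=\nu z$, and $z\to z_0\in\C$. The notation $o(1)$ refers to this limit. The sequence is arbitrary, so all conclusions hold locally uniformly in $z$. Put
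\[
q=(p-z^2)^{1/2},\qquad \lambda=\frac qp\,dy,\qquad S=\int\lambda,\qquad \psi_\pm=q^{-1/2}e^{\pm\nu S},
\]
with branches continued along the path under consideration. For a solution $u$ and $A=A(\nu,z)\ne0$, we write $u\simeq A\psi_\pm$ at a point if
\[
u=A\psi_\pm\,(1+o(1))\quad\text{and}\quad\dot u=\pm\nu qA\psi_\pm\,(1+o(1))
\]
at that point. If $u\simeq A\psi_-$ and $v\simeq B\psi_+$ at the same point, then
\begin{equation}\label{wronskian}
[u,v]=2\nu AB\,(1+o(1)).
\end{equation}

We call a path \emph{ascending} if, for $z=z_0$, the function $\Re S$ is strictly increasing along it, and it avoids the zeros of $ypq$ except possibly at its endpoints. \emph{Descending} paths are defined in the same way.

The next lemma plays the role of the monotonicity of $u_0$ in \cite{dgs}. Part (a) is a form of the Liouville--Green approximation \cite[Chapter 6]{olver}.

\begin{lemma}\label{l:mon}
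Consider a path of finite length from $y_1$ to $y_2$, where $y_2$ is not a zero of $ypq$ for $z=z_0$. Upper signs refer to an ascending path and lower signs to a descending one.
\begin{enumerate}
\item[(a)] Suppose $y_1$ is not such a zero either. If $u\simeq A\psi_\pm$ at $y_1$, then $u\simeq A\psi_\pm$ at $y_2$.
\item[(b)] Suppose $y_1=y_h$, $\Re z_0\ne0$, $q(y_h)=iz$, and $\pm\Re\lambda\ge c|\lambda|$ near $y_h$ for some $c>0$. Then $u_\pm\simeq A\psi_\pm$ at $y_2$ for some $A$.
\item[(c)] Suppose $y_1=0$, $z_0^2\ne1$, and $S(0)=0$. Put $q_0=q(0)$ and
\[
A_0=(2\pi)^{-1/2}\,\Gamma(1+\alpha)\,(2/q_0)^\alpha\,\nu^{-1/2-\alpha}.
\]
If the path is ascending and leaves $0$ in a direction with $|\arg(q_0y)|<\frac\pi2$, then $u_0\simeq A_0\psi_+$ at $y_2$. If it is descending and leaves $0$ in a direction with $\frac\pi2<\arg(q_0y)<\frac{3\pi}2$, then $u_0\simeq ie^{i\pi\alpha}A_0\psi_-$ at $y_2$.
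\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $q$ by $-q$ exchanges the signs, so we write the estimates for an ascending path. Away from the zeros of $pq$, the function $S$ is a local holomorphic coordinate. After replacing the path by an inscribed polygon in this coordinate, we may assume that $\Re\lambda\ge c|\lambda|\ge c'|dy|$ along it. This persists for $z$ near $z_0$. In case (c) we may also take the path to be straight near $0$.

Put $v_\pm=\frac12(q^{1/2}u\pm\nu^{-1}q^{-1/2}\dot u)$. Then \eqref{ode} becomes
\begin{equation}\label{system}
\partial_yv_\pm=\pm\nu\frac qp\,v_\pm+\frac{p'}{4q^2}\,v_\mp\pm\frac\beta{2\nu q}(v_++v_-).
\end{equation}
With $\rho=v_-/v_+$, the relation $u\simeq A\psi_+$ means that $\rho=o(1)$ and $e^{-\nu S}v_+=A(1+o(1))$. From \eqref{system},
\begin{align*}
\partial_y\rho&=-2\nu\frac qp\,\rho+\frac{p'}{4q^2}(1-\rho^2)-\frac\beta{2\nu q}(1+\rho)^2,\\
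\partial_y\log(e^{-\nu S}v_+)&=\frac{p'}{4q^2}\,\rho+\frac\beta{2\nu q}(1+\rho).
\end{align*}
Consider the part of the path where $|y|\ge L/\nu$, with $L$ large, and suppose that the initial value $\rho_1$ of $|\rho|$ is small. As long as $|\rho|\le1$, the derivative of $|\rho|$ with respect to arclength is at most $-c\nu|\rho|+C(1+\nu L^{-2})$. Hence, along this whole part of the path,
\begin{equation}\label{riccati}
|\rho|\le\rho_1+C(\nu^{-1}+L^{-2}),\quad\text{and $\log(e^{-\nu S}v_+)$ varies by at most }C(\rho_1+\nu^{-1}+L^{-1}).
\end{equation}

In (a) and (b) we may take $L$ to be a small multiple of $\nu$. This proves (a). It also proves (b), because $\dot u_+/u_+\to i\omega=\nu q(y_h)$ as $y\to y_h$, so that $\rho\to0$ there.

For (c), put $y=\hat y/\nu$. The rescaled equation converges to a modified Bessel equation, and its Frobenius solution depends continuously on the coefficients. Thus
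\[
\nu^{1/2+\alpha}u_0(\hat y/\nu)=\Gamma(1+\alpha)(2/q_0)^\alpha\,\hat y^{1/2}I_\alpha(q_0\hat y)+o(1),
\]
locally uniformly in $\hat y\ne0$, and likewise for the derivative. By \cite[10.40.5]{dlmf},
\[
(2\pi w)^{1/2}I_\alpha(w)=e^w\big(1+O(w^{-1})\big)+ie^{i\pi\alpha}e^{-w}\big(1+O(w^{-1})\big)
\]
as $w\to\infty$ in closed subsectors of $-\frac\pi2<\arg w<\frac{3\pi}2$, and this may be differentiated. Since $\nu S=q_0\hat y+o(1)$, the asserted relations hold at $|y|=L/\nu$ with relative error $O(L^{-1})+o(1)$. Now apply \eqref{riccati}, let $\nu\to\infty$, and then let $L\to\infty$.
\end{proof}

Next we go around the horizon. Suppose that $z_0\in\cQ$, or that $z_0^2$ is real and less than $1$. Then $p-z^2\notin(-\infty,0]$ on $G_\pm$. We use the principal branches of $q$ and $q^{1/2}$ there, and take $S(0)=0$.

The curve $G_-$ is ascending. Indeed, by Lemma \ref{l:H}, along $G_-$ we have $p>0$ and $-\frac\pi2\le\arg dy\le0$, and $\Re y$ is strictly increasing. For $z_0\in\cQ$ we have $0<\arg q<\frac\pi2$, and for $z_0^2<1$ we have $q>0$. In the latter case $G_+$ is ascending too.

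\begin{lemma}\label{l:loop}
Let $z_0\in\cQ$ or $z_0^2<1$. Let $\Omega\supseteq G_+\setminus\{0\}$ be a simply connected domain containing no zero of $yp(p-z_0^2)$, and continue $q$, $S$, and all solutions from $G_+$ to $\Omega$. Let $\gamma_1$ and $\gamma_2$ be ascending paths in $\Omega$ from a point $y_*$ to $y_c$ and to infinity respectively. Assume that $\arg y\to\phi\in[\frac\pi n,\frac\pi{n-2}]$ along $\gamma_2$, and that $\Omega$ contains all points of large modulus between $H_+$ and $\gamma_2$. If $U\simeq A\psi_+$ at $y_*$, then
\[
[U,\cM U]=2i\nu A^2e^{2\nu Z_0(z)}(1+o(1)).
\]
\end{lemma}

\begin{proof}
We construct an ascending loop based at $y_*$. It begins by following $\gamma_1$ and then $H_-$, out to a distant point. From there on, denote by $\tilde q$ and $\tilde S$ the branches obtained by continuing counterclockwise near infinity.

Put $\sigma(y)=\int_\infty^y\tilde q\,dy'/p$. Since $\tilde q/p=(-My^n)^{-1/2}(1+O(|y|^{-1}))$, with the root positive when $\arg y=-\pi/n$, we have
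\[
\sigma=-\frac2{n-2}\,y\,(-My^n)^{-1/2}\big(1+O(|y|^{-1})\big),\qquad \arg\sigma=\frac\pi2-\frac{n-2}2\arg y+O(|y|^{-1}).
\]
In particular, $\sigma^{2/(n-2)}$ is a holomorphic coordinate near $y=\infty$. Along $H_-$, $\arg\sigma$ tends to $\pi-\frac\pi n$. Along $\gamma_2$, it tends to a number in $[0,\frac\pi n]$. Therefore the straight segment in the $\sigma$ plane from a distant point of $H_-$ to a distant point of $\gamma_2$ is ascending, and is homotopic to the counterclockwise arc. We add this segment to the loop.

Along a large arc from $H_-$ to $H_+$, the argument of $p-z^2$ increases by $2\pi$. So on $H_+$ and on $\gamma_2$ we have $\tilde q^{1/2}=iq^{1/2}$ and $\tilde q=-q$. It follows that returning to $y_*$ along $\gamma_2$ is ascending, and this closes the loop.

The sum $\tilde S+S$ is constant on $\Omega$. Evaluating at infinity, and using that $p$ takes the same value at conjugate points of $H$, we get
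\[
\tilde S+S=\int_{G_-}\lambda+\int_{G_+}\lambda=2Z_0(z).
\]
Thus $\psi_+$ continues around the loop to $-ie^{2\nu Z_0}\psi_-$.

After transport along $\gamma_1$, the loop is homotopic to the one formed by $H_-$, a large arc, and $H_+$. By Lemma \ref{l:H}, the only singular point this encloses is $y_h$. So $U$ continues to $\cM U$, and Lemma \ref{l:mon}(a) gives $\cM U\simeq-iAe^{2\nu Z_0}\psi_-$ at $y_*$. The conclusion follows from \eqref{wronskian}.
\end{proof}

For real $z_0$ we will use a path which spirals into the horizon. Suppose $z_0>0$ and $p<z_0^2$ on $[y',y_h]$, where $0\le y'<y_h$. Take $q=i\sqrt{z^2-p}$. For $z=z_0$, the function $S$ maps $[y',y_h)$ onto the vertical half-line $S(y')+i[0,\infty)$. Near $y_h$ there is a holomorphic coordinate $w$, vanishing at $y_h$, in which $S=-\frac{iz_0}{2\kappa}\log w$. So the inverse of $S$ extends holomorphically to a half-plane $\Im S>C$, and hence to a sector around the half-line. For small $\eta>0$, the tilted half-line
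\begin{equation}\label{spiral}
S(y')+(i-\eta)[0,\infty)
\end{equation}
is therefore the image of a spiral of finite length from $y'$ to $y_h$. Traversed from $y_h$, the spiral is ascending, and Lemma \ref{l:mon}(b) applies to $u_+$.

\begin{lemma}\label{l:axes}
If $z_0^2<1$, or if $z_0$ is real and $z_0>z_c$, then $F_\ell(\omega)\ne0$ for $\ell$ large.
\end{lemma}

\begin{proof}
Let $z_0^2<1$. By Lemma \ref{l:mon}(c), $u_0\simeq A_0\psi_+$ at $y_c$. Apply Lemma \ref{l:loop} with $y_*=y_c$, $\gamma_1$ a constant path, and $\gamma_2=H_+$. It gives $[u_0,\cM u_0]\ne0$, so $D_\ell(\omega)\ne0$ by \eqref{D loop}.

If $z_0>z_c$, use the spiral \eqref{spiral} with $y'=0$. At an interior point of it, Lemma \ref{l:mon} gives $u_+\simeq A\psi_+$ and $u_0\simeq ie^{i\pi\alpha}A_0\psi_-$. So $W(\omega)\ne0$ by \eqref{wronskian}.
\end{proof}

\section{Asymptotics in the open quadrant}\label{s:quad}

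When $z_0\in\cQ$, the curve $G_+$ is not ascending. We replace it by a curve further to the left.

\begin{lemma}\label{l:paths}
Let $z_0\in\cQ$. Then there are $\Omega$, $y_*$, $\gamma_1$, $\gamma_2$ as in Lemma \ref{l:loop}. There is also a descending path $\gamma_0$ in $\Omega\cup\{0\}$ from $0$ to $y_*$, which leaves $0$ in a direction with $\frac\pi2<\arg(q_0y)<\pi$.
\end{lemma}

\begin{proof}
Throughout the proof, $z=z_0$. We first find a curve $\gamma$ from $0$ to infinity with two properties:
\begin{itemize}
\item on the closed region $\Sigma$ between $G_+$ and $\gamma$, we have $\Im p\ge0$, with strict inequality in the interior;
\item along $\gamma$, $\Re S$ either increases, or first decreases and then increases.
\end{itemize}
Since $\Im(-z^2)>0$, the first property gives $0<\arg q<\frac\pi2$ on $\Sigma$. When $\gamma$ is a ray, the first property follows from Lemma \ref{l:H}. Put $a=\arg(1-z^2)\in(0,\pi)$, so that $\arg q_0=a/2$.

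\smallskip
\emph{Case 1: $n=3$ or $n=4$.} For $n=4$, let $\gamma$ be the positive imaginary axis, on which $p=1-|y|^2-M|y|^4$. For $n=3$, write $y=\xi+i\eta$, so that $\Im p=\eta(2\xi-3M\xi^2+M\eta^2)$. Let $\gamma$ be the curve
\[
\eta=(3\xi^2-2\xi/M)^{1/2},\qquad \xi\le0,
\]
on which $p=1+2M^{-1}\xi(1-2M\xi)^2$. The first property holds, and the limiting directions are $\phi=\frac\pi2$ and $\phi=\frac{2\pi}3$ respectively.

In both cases, $p$ is real on $\gamma$ and decreases from $1$ to $-\infty$, passing through a simple zero $y_\dagger$. Also $\frac\pi2\le\arg dy<\pi$, so $\Re(q\,dy)<0$. Hence $\Re S$ decreases to $-\infty$ before $y_\dagger$, and increases after it.

\smallskip
\emph{Case 2: $n\ge5$ and $a\le\pi-\frac{2\pi}n$.} Let $\gamma$ be the ray $y=se^{i\pi/n}$, on which $p=1+Ms^n+s^2e^{2\pi i/n}$. For $s>0$ we have $0<\arg p<\frac{2\pi}n$ and $0<\arg(p-z^2)\le\pi-\frac{2\pi}n$. Therefore
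\[
\arg\lambda=\tfrac12\arg(p-z^2)+\tfrac\pi n-\arg p\in\big(-\tfrac\pi n,\tfrac\pi2\big),
\]
and $\Re S$ increases.

\smallskip
\emph{Case 3: $n\ge5$ and $a>\pi-\frac{2\pi}n$.} Let $\gamma$ be the ray $y=se^{i\phi}$ with $\phi=\frac\pi{n-2}$. On it, $p=1+wb$, where $w=e^{2i\phi}$ and $b=s^2+Ms^n$. Thus
\[
2\arg\lambda=\arg(1-z^2+wb)+2\phi-2\arg(1+wb)\in(-\pi,2\pi).
\]
This function equals $a+2\phi>\pi$ at $b=0$, and tends to $0$ as $b\to\infty$. So it takes the value $\pi$ an odd number of times, counted with multiplicity. On the other hand, its sine is a positive multiple of
\[
\Im\big(w\,(1-z^2+wb)(1+\overline wb)^2\big).
\]
This is a polynomial in $b$ which is nonzero at $b=0$. Its degree is at most two, because $w^2\overline w^2$ is real. Hence the value $\pi$ is taken exactly once. Before that point $\Re S$ decreases, and after it $\Re S$ increases.

\smallskip
We now build the paths. Near $0$ we use the coordinate $S$, in which the interval $(0,y_c)$ leaves the origin in the open first quadrant.

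In Case 3, let $y_*$ be the minimum point of $\Re S$ on $\gamma$. It divides $\gamma$ into $\gamma_0$ and $\gamma_2$. The path $\gamma_0$ leaves the origin in the open second quadrant of the $S$ plane. To get $\gamma_1$, follow $\gamma_0$ backward until close to $0$, cross to $(0,y_c)$ by a straight segment in the $S$ plane, and continue along the real axis.

In Case 1 we do the same, after moving $\gamma$ off $y_\dagger$. Near $y_\dagger$ the form $\lambda$ has a simple pole. So in the coordinate $S$, the part of $\Sigma$ near $y_\dagger$ is asymptotically a half-strip along which $\Re S\to-\infty$. Take $y_*$ far down this half-strip, and join it by straight segments to the two branches of $\gamma$.

In Case 2, take $y_*$ near $0$ with $S(y_*)$ in the open second quadrant. Join it by straight segments in the $S$ plane to $0$, to a nearby point of $(0,y_c)$, and to a nearby point of $\gamma$. The last two points lie in the open first quadrant, so these segments start ascending paths $\gamma_1$ and $\gamma_2$.

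In all cases, $\Omega$ is a thin neighborhood of $\Sigma$ together with these segments, chosen to omit $0$ and, in Case 1, $y_\dagger$.
\end{proof}

\begin{proposition}\label{p:main}
Let $z_0\in\cQ$. Then $W(-\omega)\ne0$ for $\ell$ large, and
\begin{equation}\label{main}
W(\omega)W(-\omega)=4\nu\omega A_0^2\Big(e^{2\nu Z(z)}(1+o(1))+e^{i\pi\alpha}(1+o(1))\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take the paths from Lemma \ref{l:paths}. Let $U$ be the solution with $U=\psi_+$ and $\dot U=\nu q\psi_+$ at $y_*$. On $[0,y_h]$ we have $0<\arg q<\frac\pi2$, and $q(y_h)=iz$. Apply Lemma \ref{l:mon} along $\gamma_1$, along the interval from $0$ to $y_c$, and along the interval from $y_h$ to $y_c$. At $y_c$ it gives
\[
U\simeq\psi_+,\qquad u_0\simeq A_0\psi_+,\qquad u_-\simeq A_1\psi_-,
\]
for some $A_1\ne0$. By \eqref{wronskian}, $W(-\omega)=[u_-,u_0]\ne0$, and $u_0=aU+bu_-$ with
\[
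a=\frac{[u_-,u_0]}{[u_-,U]}=A_0(1+o(1)),\qquad b=\frac{[u_0,U]}{[u_-,U]}.
\]
Hence $W(-\omega)=a[u_-,U]$ and $W(\omega)=a[u_+,U]-2i\omega b$. We obtain the exact identity
\begin{equation}\label{exact}
W(\omega)W(-\omega)=a^2\,[u_+,U]\,[u_-,U]-2i\omega a\,[u_0,U].
\end{equation}
By \eqref{monodromy id} and Lemma \ref{l:loop},
\[
[u_+,U]\,[u_-,U]=\frac{\omega\,[U,\cM U]}{i\sinh(\pi\omega/\kappa)}=4\nu\omega\,e^{2\nu Z(z)}(1+o(1)).
\]
By Lemma \ref{l:mon}(c) along $\gamma_0$, we have $u_0\simeq ie^{i\pi\alpha}A_0\psi_-$ at $y_*$. Therefore
\[
[u_0,U]=2i\nu e^{i\pi\alpha}A_0(1+o(1)).
\]
Substituting these into \eqref{exact} gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve thm}]
(1) By compactness and symmetry, it is enough to show that $F_\ell(\omega)\ne0$ for large $\ell$ when $z\to z_0\notin\cC$ and $\Re z_0\ge0$. On the axes this is Lemma \ref{l:axes}. If $z_0\in\cQ$, then $\Re Z(z_0)\ne0$, so one term in \eqref{main} dominates the other. If $\overline{z_0}\in\cQ$, then $\overline{W(\omega)}=W(-\overline\omega)\ne0$ by Proposition \ref{p:main}.

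\smallskip
(3) Again we argue along sequences, now with $z_0\in K$. If $F_\ell(\omega)=0$, then \eqref{main} gives $e^{2\nu Z(z)}\to-e^{i\pi\alpha}$. Hence, for some integers $j$,
\[
\nu Z(z)=i\pi\Big(j+\frac{1+\alpha}2\Big)+o(1).
\]
Thus $z_0\in\cC$. Since $Z'(z_0)\ne0$ by Lemma \ref{l:Z}, we get $\omega=\omega_{\ell,j}+o(1)$.

Conversely, suppose $\omega_{\ell,j}/\nu\to z_0$, and put $\omega=\omega_{\ell,j}+w$. By \eqref{main},
\[
\frac{W(\omega)W(-\omega)}{4\nu\omega A_0^2e^{i\pi\alpha}}\to1-e^{2Z'(z_0)w},
\]
locally uniformly in $w\in\C$. By Hurwitz's theorem, if $\ep<\pi/\max_K|Z'|$, there is exactly one zero with $|w|\le\ep$, counted with multiplicity.

\smallskip
(2) The functions $\Psi_\ell(z)=\nu^{-1}\log|D_\ell(\nu z)|$ are subharmonic on $\C$, and invariant under reflection in both axes. They are locally uniformly bounded above by Proposition \ref{p:low}. Since $\log|A_0|=O(\log\nu)$, formulas \eqref{D and W} and \eqref{main} show that on $\cQ\setminus\cC$,
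\[
\Psi_\ell\to\frac{\pi\Re z}\kappa+2\max(0,\Re Z).
\]
Hence, almost everywhere on $\C$,
\[
\Psi_\ell\to\Psi=\max\Big(\frac{\pi|\Re z|}\kappa,\ 2\Re Z_0\Big).
\]
A sequence of subharmonic functions on $\C$ which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{ho}. So $\Psi_\ell\to\Psi$ in $L^1_{\rm loc}$, and $\Delta\Psi_\ell\to\Delta\Psi$ weakly as measures.

Let $\mu_\ell=\nu^{-1}\sum_{F_\ell(\omega)=0}\delta_{\omega/\nu}$, and let $\mu$ be the measure on the right side of (2). Denote by a check the image of a measure under $z\mapsto-z$. Then $\frac1{2\pi}\Delta\Psi_\ell=\mu_\ell+\check\mu_\ell$. We claim that $\frac1{2\pi}\Delta\Psi=\mu+\check\mu$.

By Lemma \ref{l:Z}, $\Psi$ is harmonic away from $\cC$ and its reflections. It is continuous, so $\Delta\Psi$ has no atoms. Across $\cC\cap\cQ$, the normal derivative of $\Psi$ jumps by $2|Z'|$. So there
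\[
\tfrac1{2\pi}\Delta\Psi=\tfrac1\pi|Z'||dz|=\tfrac1\pi d\Im Z=d\tau.
\]
Near $(1,z_c)$, we have $\Psi=2\Re Z_0$. For each $P\ge1$, the measure $\frac1{2\pi}\Delta\Re\sqrt{P-z^2}$ is carried by the real axis, and equals $\frac1\pi d\sqrt{(z^2-P)_+}$ on the positive half. Integrating in $\xi$, we find $\frac1{2\pi}\Delta\Psi=\frac2\pi d\Im Z=2\,d\tau$ on $(1,z_c)$. This proves the claim.

Let $\mu'$ be a weak limit of a subsequence of the $\mu_\ell$, so that $\mu'+\check\mu'=\mu+\check\mu$. By (1), $\mu'$ is supported in $\Im z\le0$, so $\mu'=\mu$ off the real axis. By the symmetry $z\mapsto-\overline z$, we have $\mu'=\check\mu'$ on the real axis, so $\mu'=\mu$ there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl thm}]
Let $n_\ell(R)$ be the number of zeros of $F_\ell$ with $|\omega|\le R$. Let $m_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$, so that $m_\ell\sim2\ell^{n-2}/(n-2)!$. Then
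\[
\frac{N(R)}{R^n}=\int_0^\infty g_R(a)\,da,\qquad g_R(a)=\frac{m_\ell\,n_\ell(R)}{R^{n-1}}\quad\text{with }\ell=\lfloor aR\rfloor.
\]
Since $|z|\ge1$ on $\cC$, Theorem \ref{curve thm}(1) gives $n_\ell(\nu/2)=0$ for $\ell$ large. So, for $R$ large, $g_R$ is supported in $[0,3]$. It is uniformly bounded by Proposition \ref{p:low}.

By Lemma \ref{l:Z}, $\mu$ gives no mass to circles centered at $0$. So Theorem \ref{curve thm}(2) shows that, for each $a>0$,
\[
g_R(a)\to\frac{2a^{n-1}}{(n-2)!}\,\mu\big(\{|z|\le1/a\}\big).
\]
By dominated convergence and Fubini's theorem,
\[
\frac{N(R)}{R^n}\to\frac2{n\,(n-2)!}\int\frac{d\mu(z)}{|z|^n}=c.
\]
The constant is finite because $|\zeta(\tau)|\ge\max(1,\tau/C)$, again by Lemma \ref{l:Z}.
\end{proof}

\section{Exponential estimates for the imaginary parts}\label{s:width}

\begin{proof}[Proof of Theorem \ref{width thm}]
Let $\mathcal A$ be the integral in \eqref{width}. Fix a small $\ep>0$, and put $y'=y_++\ep$. In this proof, $C$ and the constants in $O(\ep)$ are independent of $\ep$.

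Lemma \ref{l:mon}(b), applied to the spiral \eqref{spiral}, shows that $u_+(y')\ne0$, and that $u=u_+/u_+(y')$ obeys
\[
\dot u(y')=i\nu\sqrt{z_0^2-p(y')}\,(1+o(1)).
\]
Since $W(\omega)=0$, the solution $u$ is a multiple of $u_0$. In particular, $\Im(\dot u\,\overline u)\to0$ as $y\to0$. Integrating $\partial_x\Im(\dot u\,\overline u)=-\Im(\omega^2)|u|^2$ gives
\[
-\Im\omega\int_0^{y'}|u|^2\,\frac{dy}p=\frac{\sqrt{z_0^2-p(y')}}{2z_0}\,(1+o(1)).
\]
Thus $\Im\omega<0$. As $\ep$ is arbitrary, it remains to prove that
\begin{equation}\label{mass}
\frac1\nu\log\int_0^{y'}|u|^2\,\frac{dy}p=2\mathcal A+O(\ep)+o(1).
\end{equation}

For the upper bound, we move left from $y'$ along the real axis, taking $T$ to be a fixed large multiple of $\nu$ in Section \ref{s:low}. On the intervals $|y-y_\pm|\le\ep$ and $[\delta/T,\ep]$, the energy $E$ grows by a factor of at most $e^{C\ep\nu}$, by \eqref{energy}. On the two remaining intervals, \eqref{system} gives
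\[
\big|\partial_y\log(|v_+|+|v_-|)\big|\le\nu\,\frac{|\Re q|}p+o(\nu).
\]
Here $\Re q=o(1)$ on $[\ep,y_--\ep]$, while the integral of $|\Re q|/p$ over $[y_-+\ep,y_+-\ep]$ is at most $\mathcal A+o(1)$. Finally, $|u|\le C|u(\delta/T)|$ on $(0,\delta/T]$, by \eqref{near zero}. So $\log|u|\le\nu(\mathcal A+C\ep+o(1))$ on $(0,y']$.

For the lower bound, take $z=z_0$ to choose a path, and normalize $S$ so that $S(y_+)=0$. Then $S^{2/3}$ is a holomorphic coordinate near $y_+$. As $y$ turns around $y_+$ through the upper half-plane, from $y'$ to $y_+-\ep$, the argument of $S$ goes from $\frac\pi2$ to $2\pi$.

A point of the spiral close to $y'$ has $\frac\pi2<\arg S<\pi$. It can be joined to $y_+-\ep$ by an ascending broken line in the $S$ plane, which passes to the left of the origin and then below it. On arrival $q<0$, so the interval from $y_+-\ep$ to $y''=y_-+\ep$ is also ascending. By Lemma \ref{l:mon}(a), there is a single $A$ such that $u\simeq A\psi_+$ both at $y'$ and at $y''$. Hence
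\[
\log|u(y'')|=\nu\big(\mathcal A+O(\ep)+o(1)\big),\qquad |\dot u(y'')|\le C\nu|u(y'')|.
\]
By \eqref{energy}, $|u|\ge\frac12|u(y'')|$ on an interval of length $1/(C\nu)$ around $y''$. This completes the proof of \eqref{mass}.
\end{proof}

\appendix

\section{Properties of $H$ and $Z$}\label{s:Z}

Let $\cR$ be the region to the right of $H$, that is, the set of $se^{i\vartheta}$ with $|\vartheta|<\frac\pi n$ and $Ms^{n-2}>\sin2\vartheta/\sin n\vartheta$.

\begin{lemma}\label{l:H}
Along $H_\pm$, the quantities $\Re y$, $\pm\Im y$, and $p$ increase strictly to infinity, and $\arg y\to\pm\frac\pi n$. We have $\Im p\,\Im y<0$ on $\cR\setminus\R$, and $y_h$ is the only zero of $p$ in $\overline\cR$. Moreover, $\Im p>0$ at the points outside $\overline\cR$ with $0<\arg y<\min(\frac{2\pi}n,\frac\pi2)$.
\end{lemma}

\begin{proof}
The statements about $\Im p$ follow from $\Im p=s^2\sin2\vartheta-Ms^n\sin n\vartheta$. The factorization
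\[
\sin n\vartheta=n\sin\vartheta\,\cos^{n-1}\vartheta\;\Pi(\vartheta),\qquad \Pi(\vartheta)=\prod_{1\le j<n/2}\Big(1-\frac{\tan^2\vartheta}{\tan^2(j\pi/n)}\Big),
\]
turns \eqref{defn H} into $\Re y=y_c\,\Pi(\vartheta)^{-1/(n-2)}$. This increases strictly from $y_c$ to infinity as $|\vartheta|$ goes from $0$ to $\frac\pi n$. Hence so does $|\Im y|=\Re y\tan|\vartheta|$, starting from $0$.

The only critical point of $p$ on $H$ is $y_c$, so $p$ is strictly monotone on $H_\pm$. It increases, since $p\sim M|y|^n$ at infinity along $H_\pm$. In particular, $p$ has no zeros on $H$, and its zeros in $\cR$ are real.
\end{proof}

It follows that $P$ increases from $P(0)=1$, and that $P(\xi)$ is comparable to $1+\xi^n$. As $n\ge3$, the integral \eqref{defn Z} converges. The function $Z_0$ is holomorphic outside $\{z\in\R:|z|\ge1\}$, and $\Re Z_0$ extends continuously to $\C$.

\begin{lemma}\label{l:Z}
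We have $\Re Z'<0<\Im Z'$ on $\cQ$. On $\overline\cQ$, the function $\Re Z$ is positive at $z_c-ib$ for $b>0$ and wherever $\Re z<z_c$, and it is negative on $(z_c,\infty)$. The set $\cC\cap\cQ$ is the graph of a decreasing analytic function on $(z_c,\infty)$ which tends to $0$ at $z_c$. Along $\cC$, both $\Im Z$ and $|z|$ increase strictly to infinity, $\Im Z(1)=0$, and $\Im Z\le C|z|$.
\end{lemma}

\begin{proof}
For $z\in\cQ$ and $P>0$, the number $z/\sqrt{P-z^2}$ has argument in $(-\pi,0)$. Its square is $-1+P/(P-z^2)$, which has negative imaginary part. So the number lies in $\cQ$, and
\[
Z'(z)=-\int_0^\infty\frac z{\sqrt{P-z^2}}\,\frac{d\xi}P-\frac\pi{2\kappa}
\]
lies in the open second quadrant. In particular, $\Re Z$ increases strictly as $\Im z$ decreases. By dominated convergence,
\begin{equation}\label{Z large}
\frac{Z(z)}z\to i\int_0^\infty\frac{d\xi}P-\frac\pi{2\kappa},\qquad z\to\infty\ \text{ in }\overline\cQ.
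\end{equation}
So $\Re Z\to+\infty$ down each vertical line.

On $[0,\infty)$, it is clear from \eqref{defn Z} that $\Re Z$ is strictly decreasing. We claim that it vanishes at $z_c$. For $z=z_c$, we have $\Re Z_0=\Re\int_{H_+}q\,dy/p$, where $q=\sqrt{p-z_c^2}\ge0$ on $H_+$. By Lemma \ref{l:H}, $q$ extends holomorphically to the upper half of $\cR$, with boundary values $-i\sqrt{z_c^2-p}$ on $(y_c,\infty)$. Deform $H_+$ to the interval $[y_c,\infty)$, indented above $y_h$. The integrand is imaginary on the interval, so only the indentation contributes to the real part. Thus
\[
\Re Z_0(z_c)=-i\pi\cdot\frac{-iz_c}{p'(y_h)}=\frac{\pi z_c}{2\kappa},
\]
which proves the claim.

The signs of $\Re Z$ follow. We also see that each vertical line with $\Re z>z_c$ meets $\cC$ exactly once, at a point which tends to $z_c$ as $\Re z\to z_c$. Since $Z'\ne0$, these points form an analytic curve. Parametrized by $\Im Z$, it has tangent vector $i/Z'\in\cQ$. So it is a decreasing graph, along which $\Im Z$ and $|z|$ increase strictly.

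On $[1,z_c]$, we have $\Im Z=\int\sqrt{(z^2-P)_+}\,d\xi/P$, which increases strictly from $0$. The remaining statements follow from \eqref{Z large}.
\end{proof}

\end{document}
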